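# A short proof that ReLU networks approximate classifiers with Barron boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea, Petersen and Voigtlaender proved that ReLU networks with three hidden layers approximate indicators of sets with Barron-class boundary without the curse of dimensionality. Their proof rests on Barron's half-space representation, a VC-dimension bound for networks, and the chaining bound for VC classes. We give a short, self-contained proof that uses none of these. We write a Barron function as an average of triangle waves and bound the sampling error by the maxima of one-dimensional Brownian motions. One explicit formula then gives the classifier. The dimension factor in the error improves from $6d^{3/2}$ to $3d$.

## 1. The theorem and its background

### 1.1 Definitions

We use the definitions of [CPV]. Let $\varrho(t)=\max\{t,0\}$. A *shallow network with $N$ neurons* is a function $c+\sum_{\nu=1}^N\gamma_\nu\varrho(w_\nu\cdot x-\tau_\nu)$. The *architecture* of a network lists its layer widths, and "weights" always includes biases. A *box* is a product of compact intervals. We write $x^{(i)}$ for $x$ with its $i$-th coordinate deleted.

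For a box $X\subset\mathbb R^k$ with nonempty interior and $z\in X$, put

$$
|\xi|_{X,z}=\sup_{x\in X}|\xi\cdot(x-z)|,\qquad
\vartheta(X,z)=\sup_{\xi\ne0}\frac{\|\xi\|_\infty}{|\xi|_{X,z}},\qquad
S(X)=5+\inf_{z\in X}\big(\|z\|_1+\vartheta(X,z)\big).
$$

Let $B>0$. The *Barron class* $\mathcal B_B(X)$ consists of the functions $f:X\to\mathbb R$ of the form

$$
f(x)=c+\int_{\mathbb R^k}\big(e^{i\xi\cdot x}-e^{i\xi\cdot x_0}\big)F(\xi)\,d\xi,
\qquad \int_{\mathbb R^k}|\xi|_{X,x_0}|F(\xi)|\,d\xi\le B, \tag{1}
$$

for some $x_0\in X$, $c\in[-B,B]$ and measurable $F:\mathbb R^k\to\mathbb C$.

The *approximation class* $\mathcal{BA}_B(X)$ consists of the functions $f$ such that, for every $N$, some shallow network $g$ with $N$ neurons and weights bounded by $\sqrt B\,S(X)$ satisfies $\sup_X|f-g|\le B\sqrt{k/N}$.

For $d\ge2$, a compact set $\Omega\subset\mathbb R^d$ belongs to $\mathcal{BB}_{B,M}$ if it is covered by $M$ boxes with disjoint interiors, and on each of these boxes $Q$,

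$$
\mathbf 1_\Omega(x)=\mathbf 1\{\theta x_i\le f(x^{(i)})\} \tag{2}
$$

for some coordinate $i$, sign $\theta\in\{\pm1\}$ and $f\in\mathcal{BA}_B(Q^{(i)})$. Here $Q^{(i)}=\{x^{(i)}:x\in Q\}$.

A *tube of width $\varepsilon$* is a set $\{x:|x_i-h(x^{(i)})|\le\varepsilon\}$ with $h$ measurable. A finite Borel measure $\mu$ is *$(\alpha,C)$-tube compatible*, where $0<\alpha\le 1$, if every tube of width $\varepsilon\in(0,1]$ has measure at most $C\varepsilon^\alpha$.

### 1.2 Results

The main theorem of [CPV] is its Theorem 1.1. Its precise form is Theorem 3.7 there, combined with the fact that Barron functions lie in the approximation class. Most of the difficulty is in that inclusion. We prove both parts.

**Theorem 1.** *For every box $X\subset\mathbb R^k$ with nonempty interior, $\mathcal B_B(X)\subset\mathcal{BA}_{100B}(X)$.*

**Theorem 2.** *Let $\Omega\in\mathcal{BB}_{B,M}$ be nonempty, let $R=\sup_{x\in\Omega}\|x\|_\infty$, and let $N\in\mathbb N$. There is a ReLU network $\Phi:\mathbb R^d\to[0,1]$ with the following properties.*

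1. *Its architecture is $\big(d,\ M(N+2d+2),\ 2M,\ M,\ 1\big)$, and it has at most $12dMN$ nonzero weights.*
2. *Its weights are bounded by $d(4+R)(1+B)+\sqrt N\,(B^{-1}+B^{-1/2})$.*
3. *The set $\{\Phi\ne\mathbf 1_\Omega\}$ is covered by $3dM$ tubes of width $B/\sqrt N$.*

*Consequently, every $(\alpha,C)$-tube compatible measure $\mu$ satisfies*

$$
\mu\{\Phi\ne\mathbf 1_\Omega\}\le 3d\,CMB^\alpha N^{-\alpha/2}, \tag{3}
$$

*provided that $N\ge B^2$ or $\mu(\mathbb R^d)\le C$. The network does not depend on $\mu$.*

Theorem 3.7 of [CPV] has the same bound on the size of the weights. It has $6d^{3/2}$ in place of $3d$, and $54d^2MN$ nonzero weights. Its second hidden layer has width $M(4d+2)$, which we can match by adding zero neurons.

The proviso after (3) only ensures that the tube inequality applies at width $B/\sqrt N$. It is not printed in [CPV], but the proof there applies the tube inequality at width $\sqrt{d-1}\,B/\sqrt N$, which is at least as large. The appendix shows that the statement is false without some proviso. Enlarging $C$ always satisfies ours, so Theorem 1.1 of [CPV] follows with no restriction.

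**Corollary 3.** *Let $\mu$ be a finite measure that is tube compatible with exponent $\alpha$. Let $\Omega$ be as above, with the functions in (2) taken from either $\mathcal B_B$ or $\mathcal{BA}_B$. For every $N$ there is a ReLU network $\Phi$ with three hidden layers, $O(d+N)$ neurons and weights of size $O(d+\sqrt N)$ such that*

$$
\|\Phi-\mathbf 1_\Omega\|_{L^p(\mu)}=O\big(d^{1/p}N^{-\alpha/(2p)}\big)\qquad(1\le p<\infty).
$$

*The implied constants depend only on $B,M,R,C$ and $\mu(\mathbb R^d)$.*

*Proof.* By Theorem 1, $\Omega\in\mathcal{BB}_{100B,M}$. Replace $C$ by $\max\{C,\mu(\mathbb R^d)\}$, apply Theorem 2, and use $|\Phi-\mathbf 1_\Omega|\le1$. ∎

### 1.3 Previous proofs, and what is new

The simplest earlier proof that I know is the original one. It obtains uniform approximation [CPV, Proposition 2.2] by following Barron [Bar], in four steps:

1. Represent $f$ as a signed mixture of half-space indicators.
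2. Replace the indicators by steep ramps and estimate the bias.
3. Invoke a VC-dimension bound for ReLU networks [BHLM].
4. Use the layer-cake formula to reduce to the logarithm-free uniform law of large numbers for VC classes [Ver, Theorem 8.3.23]. That law rests on Dudley's chaining and on covering-number bounds for VC classes.

The classifier is then built through three successive approximations, following [PV]. García and Petersen [GP] give a variant with a narrower second layer for margin conditions, but take uniform approximation from the earlier work.

Two other known arguments do not give Theorem 1. The uniform bound of [EMWW, Theorem 12] concerns mixtures of ReLU neurons, a space that does not contain the class (1) [CPV, Section 7]. Liao, Ming and Yu [LMY] need only a Fourier moment of order $1/2$, but lose a factor $\sqrt{\log N}$.

**The new idea.** A triangle wave of frequency $\xi$ is both bounded and Lipschitz. Its *squared* increments are therefore at most a constant times $\sum_j|\xi_j|\,|x_j-y_j|$. This expression is linear in $|\xi_j|$, so one Fourier moment controls it. It is also the variance of an increment of a sum of independent Brownian motions, one for each coordinate. The maximum of such a sum over a box is a sum of one-dimensional maxima, whose means are known exactly.

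This replaces steps 3 and 4. On a box a triangle wave is already a ReLU network, so step 2 disappears, and step 1 becomes the computation of one Fourier coefficient. The only outside fact we use beyond basic analysis and probability is the reflection principle for standard Brownian motion, in the form

$$
\mathbb E\max_{0\le t\le\ell}W(t)=\mathbb E|W(\ell)|=\sqrt{2\ell/\pi}. \tag{4}
$$

**Borrowed ideas.** Recovering an exponential from a periodic activation through a Fourier coefficient goes back to Mhaskar and Micchelli [MM]. Sampling whole piecewise linear waves, with a random number of neurons, was used for $L^2$ approximation by Bresler and Nagaraj [BN]. The replacement step in Lemma 4 is Maurer's vector-contraction argument [Mau], which extends one of Meir and Zhang. All three are proved below in the form needed.

Proposition 2.2 of [CPV] also covers domains other than boxes. The main theorem does not use that generality, and we do not treat it.

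## 2. A sampling lemma

In Sections 2 and 3, $X=\prod_{j=1}^k[a_j,a_j+\ell_j]$ and $x_0\in X$. Suprema and sup norms of functions are taken over $X$.

**Lemma 4.** *Let $\psi$ be a random continuous function on $X$ with $\psi(x_0)=0$, and let $\lambda\in[0,\infty)^k$ be a random vector. Suppose that*

$$
|\psi(x)-\psi(y)|^2\le\sum_j\lambda_j|x_j-y_j|\quad\text{for all }x,y\in X,
\qquad \mathbb E\sum_j\lambda_j\ell_j\le\sigma^2 .
$$

*Then independent copies $(\psi_i,\lambda_i)$ of $(\psi,\lambda)$ satisfy*

$$
\mathbb E\,\Big\|\frac1n\sum_{i=1}^n\psi_i-\mathbb E\psi\Big\|_\infty\le4\sigma\sqrt{k/n}.
$$

*Proof.* First condition on all the pairs $(\psi_i,\lambda_i)$. Take independent uniform signs $\epsilon_i$ and standard Brownian motions $W_{ij}$, and set

$$
Z_i(x)=\sqrt{\pi/2}\,\sum_j\sqrt{\lambda_{ij}}\;W_{ij}(x_j-a_j).
$$

The increments of $Z_i$ are centered Gaussians, so

$$
\mathbb E|Z_i(x)-Z_i(y)|=\Big(\sum_j\lambda_{ij}|x_j-y_j|\Big)^{1/2}\ge|\psi_i(x)-\psi_i(y)|.
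$$

Any bounded functions $h,u$ satisfy

$$
\sup(h+u)+\sup(h-u)=\sup_{x,y}\big[h(x)+h(y)+|u(x)-u(y)|\big].
$$

Since $Z_i$ and $-Z_i$ have the same law, it follows that for every continuous $h$,

$$
\begin{aligned}
2\,\mathbb E\sup(h+\epsilon_i\psi_i)
&=\sup_{x,y}\big[h(x)+h(y)+|\psi_i(x)-\psi_i(y)|\big]\\
&\le\mathbb E\sup_{x,y}\big[h(x)+h(y)+|Z_i(x)-Z_i(y)|\big]
=2\,\mathbb E\sup(h+Z_i).
\end{aligned}
$$

We may therefore replace the terms $\epsilon_i\psi_i$ by $Z_i$ one at a time, each time conditioning on the sum $h$ of the other terms.

Put $\Lambda_j=\sum_i\lambda_{ij}$. The process $\sum_iZ_i$ has the law of $\sqrt{\pi/2}\sum_j\sqrt{\Lambda_j}\,W_j(x_j-a_j)$, with independent Brownian motions $W_j$. We maximize in each coordinate separately, and then use (4) and Cauchy–Schwarz:

$$
\mathbb E\sup\sum_i\epsilon_i\psi_i\le\mathbb E\sup\sum_iZ_i
=\sum_j\sqrt{\Lambda_j\ell_j}\le\Big(k\sum_j\Lambda_j\ell_j\Big)^{1/2}.
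$$

Now remove the conditioning. Jensen's inequality gives $\mathbb E\sup\sum_i\epsilon_i\psi_i\le\sigma\sqrt{kn}$.

Finally, let $D=\sum_i(\psi_i-\mathbb E\psi)$, and let $\psi_i'$ be further independent copies. By Jensen's inequality and the symmetry of $\psi_i-\psi_i'$, for either sign,

$$
\mathbb E\sup(\pm D)\le\mathbb E\sup\sum_i(\psi_i-\psi_i')
=\mathbb E\sup\sum_i\epsilon_i(\psi_i-\psi_i')\le2\sigma\sqrt{kn}.
$$

Since $D(x_0)=0$, we have $\|D\|_\infty\le\sup D+\sup(-D)$. Divide by $n$. ∎

## 3. Proof of Theorem 1

Let $f$ be as in (1). Write $r=r(\xi)=\sum_j\ell_j|\xi_j|$. This is the length of the interval $\{\xi\cdot x:x\in X\}$, so

$$
|\xi|_{X,z}\le r(\xi)\le2|\xi|_{X,z}\qquad\text{for every }z\in X. \tag{5}
$$

Since $\|f\|_\infty\le2B$, the zero network suffices for $N\le4$. For $N\ge5$, put $n=\lfloor(N-1)/4\rfloor$, so that $4n+1\le N\le8n$.

**Step 1: $f$ is an average of triangle waves.** Let $T(u)=\operatorname{dist}(u,2\pi\mathbb Z)$. This function is $1$-Lipschitz, with values in $[0,\pi]$. From $\int_{-\pi}^{\pi}|t|e^{-it}\,dt=-4$ we get

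$$
e^{iu}=-\frac14\int_0^{2\pi}T(u+t)\,e^{-it}\,dt .
$$

Insert this in (1) and take real parts. With $G(\xi,t)=-\frac14\operatorname{Re}\big(e^{-it}F(\xi)\big)$,

$$
f(x)=c+\int_{\mathbb R^k}\int_0^{2\pi}\big[T(\xi\cdot x+t)-T(\xi\cdot x_0+t)\big]\,G(\xi,t)\,dt\,d\xi .
$$

We have $\int_0^{2\pi}|G(\xi,t)|\,dt=|F(\xi)|$, so (5) gives $\iint r|G|\le2B$. The bracket is at most $r$ in absolute value, so the integral converges absolutely.

Draw $(\xi,t)$ from the sub-probability density $\dfrac{r|G|}{2B(1+r)}$, and set

$$
s=1+r,\qquad
\psi(x)=\operatorname{sign}G(\xi,t)\cdot\frac sr\,\big[T(\xi\cdot x+t)-T(\xi\cdot x_0+t)\big].
$$

With the remaining probability, set $s=0$ and $\psi=0$. By construction,

$$
f=c+2B\,\mathbb E\psi,\qquad \mathbb Es\le1 .
$$

The one variable $s$ will control the error, the number of neurons and the weights.

**Step 2: sampling.** When $s\ne0$, we have the two bounds

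$$
|\psi(x)-\psi(y)|\le\frac{1+r}{r}\min\{r,\pi\}\le1+\pi,
\qquad
|\psi(x)-\psi(y)|\le\frac sr\sum_j|\xi_j|\,|x_j-y_j| . \tag{6}
$$

Their product is the increment hypothesis of Lemma 4, with $\lambda_j=(1+\pi)s|\xi_j|/r$. When $s=0$, take $\lambda=0$. In both cases $\sum_j\lambda_j\ell_j=(1+\pi)s$, so we may take $\sigma^2=1+\pi$.

Take $n$ independent copies $(\psi_i,s_i)$ and put $g=c+\frac{2B}n\sum_i\psi_i$. Then

$$
\mathbb E\|f-g\|_\infty\le8\sqrt{1+\pi}\,B\sqrt{k/n}<17B\sqrt{k/n},
\qquad \mathbb E\sum_is_i\le n .
$$

By Markov's inequality applied to both quantities, some outcome satisfies

$$
\|f-g\|_\infty\le34B\sqrt{k/n}\le100B\sqrt{k/N},\qquad\sum_is_i\le2n. \tag{7}
$$

Fix such an outcome.

**Step 3: neurons and weights.** A nonzero $\psi$ is a continuous piecewise affine function of $w\cdot x$, where $w=\xi/r$. Its slopes are $\pm s$, and its kinks are $\pi/r$ apart. The variable $w\cdot x$ ranges over an interval $I$ of length $1$, which contains at most $1+r/\pi\le s$ kinks. Use one neuron at the left endpoint of $I$ and one at each interior kink. On $X$ this gives

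$$
\psi(x)=\beta+\sum_\nu\gamma_\nu\,\varrho(w\cdot x-\tau_\nu),
$$

with at most $2s$ neurons, $|\gamma_\nu|\le2s$ and $\tau_\nu\in I$. The constant $\beta$ is a value of $\psi$, so $|\beta|\le1+\pi$ by (6).

By (7), $g$ is thus a sum of at most $4n$ neurons with outer coefficients bounded by $8B$, and a constant bounded by $B+2B(1+\pi)\le10B$. Write the constant as a multiple of the neuron $\varrho(1)$. This makes at most $4n+1\le N$ neurons.

For every $z\in X$, (5) gives $|w|_{X,z}\le1$. Hence

$$
\|w\|_\infty\le\vartheta(X,z),\qquad
|\tau_\nu|\le1+|w\cdot z|\le1+\vartheta(X,z)\|z\|_1 .
$$

So all inner weights are bounded by $S(X)^2$, and all outer weights by $10B$. Multiply the inner weights by $\sqrt{10B}/S(X)$ and divide the outer weights by the same number. By the homogeneity of $\varrho$ this does not change $g$, and all weights are now bounded by $\sqrt{10B}\,S(X)$. Together with (7), this shows $f\in\mathcal{BA}_{100B}(X)$. ∎

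## 4. Proof of Theorem 2

Put $\delta=B/\sqrt N$. For each box $Q$ of the cover, let $P=Q\cap[-R,R]^d$. These boxes still cover $\Omega$ and have disjoint interiors. For each $P$ we construct a network $\Phi_P:\mathbb R^d\to[0,1]$ and a union $E_P\supset\partial P$ of at most $3d$ tubes of width $\delta$, such that

$$
\Phi_P=0\ \text{ outside the interior of }P,\qquad
\Phi_P=\mathbf 1_\Omega\ \text{ on }P\setminus E_P. \tag{8}
$$

Then $\Phi=\sum_P\Phi_P$ takes values in $[0,1]$ and equals $\mathbf 1_\Omega$ outside $\bigcup_PE_P$, which is property 3. Each tube has measure at most $C\delta^\alpha$. This holds by definition if $\delta\le1$, and because $\mu(\mathbb R^d)\le C$ otherwise. So (3) follows.

**The construction.** If $P$ is empty or has a side shorter than $2\delta$, it lies in a single tube, and we take $\Phi_P=0$.

Otherwise write $P=\prod_j[a_j,b_j]$, and let $i,\theta,f$ be as in (2). Choose a shallow network $g$ with $N$ neurons as in the definition of $\mathcal{BA}_B(Q^{(i)})$. In particular, $|f-g|\le d\delta$ on $Q^{(i)}$. Define

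$$
u(x)=\theta x_i-g(x^{(i)}),\qquad
p(x)=\sum_{j=1}^d\big[\varrho(a_j+\delta-x_j)+\varrho(x_j-b_j+\delta)\big],
$$

$$
\Phi_P(x)=\varrho\Big(1-\frac{p(x)+\varrho(u(x))}{\delta}\Big).
$$

Clearly $0\le\Phi_P\le1$. Outside the interior of $P$ we have $p\ge\delta$, so $\Phi_P=0$ there.

Let $E_P$ be the union of the $2d$ tubes $\{|x_j-a_j|\le\delta\}$ and $\{|x_j-b_j|\le\delta\}$ with the set $\{|u|\le d\delta\}$. The last set is a union of $d$ tubes of width $\delta$, centered at vertical translates of the graph of $\theta g$. For $x\in P\setminus E_P$ we have $p(x)=0$, and there are two cases.

- If $u(x)<-d\delta$, then $\theta x_i<f(x^{(i)})$. So $x\in\Omega$, and $\Phi_P(x)=1$.
- If $u(x)>d\delta$, then $\theta x_i>f(x^{(i)})$. So $x\notin\Omega$, and $\Phi_P(x)=0$.

This proves (8).

**Size.** The hidden layers of $\Phi_P$ are as follows.

| Layer | Neurons | Width | Nonzero weights, at most |
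|---|---|---|---|
| 1 | those of $g$, those of $p$, and $\varrho(\pm x_i)$ | $N+2d+2$ | $dN+4d+2$ |
| 2 | $\varrho(p)=p$ and $\varrho(u)$ | $2$ | $N+2d+3$ |
| 3 | $\Phi_P$ | $1$ | $3$ |

Including its output weight, each box contributes at most $(d+1)N+6d+9\le12dN$ nonzero weights. Placing the $M$ networks side by side gives property 1.

**Weights.** The weights not taken from $g$ are bounded by $\max\{1,R,1/\delta\}$, and $1/\delta=\sqrt N/B$.

For the weights of $g$, let $z$ be the center of $P^{(i)}$. Then $\|z\|_1\le dR$. Also $z+\delta e_j\in Q^{(i)}$ for each standard basis vector $e_j$, so $\vartheta(Q^{(i)},z)\le1/\delta$. The weights of $g$ are therefore bounded by

$$
\sqrt B\,(5+dR+1/\delta)\le d(4+R)(1+B)+\sqrt{N/B}.
$$

This gives property 2 and completes the proof. ∎

## Appendix. Why (3) needs a proviso

This appendix is not used above. Tube compatibility is assumed only for widths at most $1$. We show that neither (3) nor the bound printed in [CPV, Theorem 3.7] can then hold for all $B$, $C$ and $N$.

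Take $d=2$, $M=N=1$ and $\alpha=1/2$. The architecture is then fixed. So there is an integer $K$ such that every network with this architecture has fewer than $K$ kinks on any line.

The function $\sin^2(\pi Kt)$ on $[0,1]$ extends to a smooth compactly supported function, so it lies in $\mathcal B_{B_0}([0,1])$ for some $B_0$. By dilation and Theorem 1, for every $L>0$,

$$
\Omega_L=\{x\in[0,L]^2:x_2\le L\sin^2(\pi Kx_1/L)\}\in\mathcal{BB}_{100LB_0,\,1}.
$$

Lebesgue measure on $[0,L]^2$ is $(1/2,2L)$-tube compatible. An unrestricted bound would thus give a network whose error set has area $O(L^{3/2})$.

On each horizontal line at a height in $[L/4,3L/4]$, the function $\mathbf 1_{\Omega_L}$ has $2K$ jumps. The open intervals of radius $L/(6K)$ around these jumps are disjoint and lie in $[0,L]$. The network is affine on one of them, so it differs from $\mathbf 1_{\Omega_L}$ on at least half of that interval. The error set therefore has area at least $L^2/(12K)$, a contradiction for large $L$.
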